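# Stable static solutions of symmetric $\phi^4$ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which bounded static solutions, real or complex, of the symmetric $\phi^4$ equation in $1+1$ dimensions are spectrally stable, for arbitrary damping. The key step is an exact formula for the convex hull of the fluctuation spectrum. Every nonconstant real periodic solution is unstable, but for any positive damping infinitely many families of complex periodic solutions are nonlinearly stable on the whole line. Without damping we find the exact window of stability against perturbations of the same period. Finally, we classify the previously listed solutions by their stability.

## I. Introduction

The symmetric $\phi^4$ model is the standard description of a scalar order parameter and a basic example of a field theory with kinks. In one space dimension its static configurations obey

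$$\phi_{xx}=a\phi+b\phi^3,\qquad a,b\in\mathbb R,\quad b\neq0. \tag{1}$$

Besides the kink, the pulse and the real Jacobi elliptic solutions, Eq. (1) has complex $\mathcal{PT}$-invariant solutions such as $\sqrt m\,\mathrm{sn}+i\,\mathrm{dn}$ [1]. Khare, Banerjee and Saxena [2] listed sixteen non-singular periodic solutions, numbered I–XVI, and located them in the $(a,b)$ plane. They left their physical relevance open. All sixteen have a real first integral. Periodic solutions with a complex first integral appear in Refs. [3–6], and Honda, Shoji and Trailović [7] recently enumerated them for every period.

The existence problem is therefore settled. To our knowledge, it is not known which of these solutions are stable states of

$$\mu\phi_{tt}+\eta\phi_t=\phi_{xx}-a\phi-b\phi^3,\qquad \mu,\eta\ge0,\quad \mu+\eta>0. \tag{2}$$

This is the Klein–Gordon equation for $\eta=0$ and the relaxational (Allen–Cahn) equation for $\mu=0$. The nonlinearity is $\phi^3$, as in Refs. [1–7]. Real waves, and standing waves of the different model with $|\phi|^2\phi$, are studied in Ref. [8].

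The difficulty is that fluctuations about a complex periodic solution are governed by a non-self-adjoint Lamé operator. Its spectrum consists of arcs defined by a transcendental condition [9,10], whose shape has been worked out for special period lattices [10,11].

Here we show that the convex hull of these arcs is determined by five explicit numbers (Result I). This decides the spectral stability of every bounded solution of Eq. (1), for all $\mu$ and $\eta$ (Result II). We then prove nonlinear stability (Result III) and exhibit infinitely many stable periodic families outside the list of Ref. [2] (Result IV). Last, we treat the undamped equation on one period (Result V).

## II. Stable Solutions

We first recall the classical integration of Eq. (1). With $u=\sqrt{b/2}\,\phi$ it reads

$$u''=au+2u^3,\qquad u'^2=u^4+au^2+h, \tag{3}$$

where $h\in\mathbb C$ is the first integral. If $h\ne0,a^2/4$, one solution is

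$$f(x)=\frac\beta2\left[\sqrt m\,\mathrm{sn}(\beta x,m)+i\,\mathrm{dn}(\beta x,m)\right], \tag{4}$$

provided

$$\beta^4=16h,\qquad a=-(2m-1)\frac{\beta^2}{2}. \tag{5}$$

This follows from $f'=-i\beta\sqrt m\,\mathrm{cn}\,f$ and $f+\beta^2/(4f)=\beta\sqrt m\,\mathrm{sn}$. Both $\beta$ and $m\neq0,1$ may be complex. The function $f$ has periods $4K/\beta$ and $4iK'/\beta$, where $K=K(m)$ and $K'=K(1-m)$ are the complete elliptic integrals. In the remaining cases one solution is

$$f=\begin{cases}\kappa\coth\kappa x,& h=a^2/4,\quad \kappa^2=-a/2\ne0,\\ \kappa/\sinh\kappa x,& h=0,\quad \kappa^2=a\neq0,\\ 1/x,& h=a=0.\end{cases} \tag{6}$$

Each $f$ omits at most two complex values, and is either odd or satisfies $f(2K/\beta-x)=f(x)$. Matching $u$ and $u'$ at one point shows that every nonconstant solution is $u=\pm f(x+z)$ with $z\in\mathbb C$.

An elliptic solution without a real period is unbounded, because a horizontal line is then dense in the period torus. Hence a bounded nonconstant solution is either periodic or *localized*. The localized ones are the kink and the pulse, given by Eq. (6) with $\kappa>0$, and the rational solution.

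A perturbation $e^{st}y(x)$ solves the linearization of Eq. (2) when

$$Hy=\lambda y,\qquad \mu s^2+\eta s+\lambda=0,\qquad H=-\partial_x^2+V,\quad V=a+6u^2. \tag{7}$$

Let $\sigma(H)$ be the spectrum of $H$ on $L^2(\mathbb R)$. We call $u$ *spectrally stable* if no $\lambda\in\sigma(H)$ gives a root with $\operatorname{Re}s>0$, and *unstable* otherwise. The constants $u=0$ and $u^2=-a/2$ have spectra $[a,\infty)$ and $[-2a,\infty)$. From now on $u$ is nonconstant.

For a complex potential of period $\ell$ we use the following standard facts [12,13].

- The monodromy matrix $M(\lambda)$ has determinant one, and $\Delta=\operatorname{tr}M$ is entire of order $1/2$.
- The spectrum is $\sigma(H)=\Delta^{-1}([-2,2])$. This is also the set of $\lambda$ admitting a nonzero bounded solution.
- The eigenvalues of $H_\xi=-(\partial_x+i\xi)^2+V$ on $\ell$-periodic functions, with algebraic multiplicity, are the zeros of $\Delta-2\cos\xi\ell$.

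### Result I: The convex hull of the spectrum

*Let $u$ be any bounded nonconstant solution, and put*

$$\lambda_\pm=-a\pm2\sqrt{a^2-3h},\qquad \nu_\pm=\tfrac32\left(-a\pm\sqrt{a^2-4h}\right),\qquad \mathcal B=\{0,\lambda_\pm,\nu_\pm\}. \tag{8}$$

*Then $\mathcal B\subset\sigma(H)$, and the closed convex hull of $\sigma(H)$ is*

$$\mathcal C=\operatorname{conv}\mathcal B+[0,\infty). \tag{9}$$

**Proof.** Suppose first that $u$ is periodic. Since $V$ is bounded, $\sigma(H)$ lies in a half-strip $\operatorname{Re}\lambda\ge-C$, $|\operatorname{Im}\lambda|\le C$. For $|\theta|<\pi/2$, the function $\operatorname{Re}(e^{-i\theta}\lambda)$ therefore attains its minimum on $\sigma(H)$.

*Step 1: every minimizer $\lambda_0$ satisfies $\Delta(\lambda_0)=\pm2$ and $\Delta'(\lambda_0)\ne0$.* This step holds for any bounded complex periodic potential. It is in the spirit of the Gauss–Lucas theorem and its relatives [14].

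Put $c=\Delta(\lambda_0)\in[-2,2]$ and $\omega=e^{-i\theta}(\lambda-\lambda_0)$. Hadamard's theorem gives

$$\Delta-c=A\,\omega^k\prod_j\left(1-\frac{\omega}{\omega_j}\right)=A\,\omega^k\left(1-\tau\omega+O(\omega^2)\right),\qquad \tau=\sum_j\frac1{\omega_j},$$

with $A\neq0$, $k\ge1$ and infinitely many $\omega_j\ne0$. Every zero of $\Delta-c$ lies in $\sigma(H)$, so $\operatorname{Re}\omega_j\ge0$. The inequality is strict for large $j$, because the zeros tend to infinity in the half-strip. Hence $\operatorname{Re}\tau>0$.

Choose a local coordinate $\zeta$ with

$$\Delta-c=A\zeta^k,\qquad \omega=\zeta+\frac\tau k\zeta^2+O(\zeta^3).$$

Near $\zeta=0$ the spectrum consists of $n$ equally spaced straight segments issuing from the origin. Here $n=2k$ if $|c|<2$, and $n=k$ if $c=\pm2$. By minimality, none of them points into $\operatorname{Re}\zeta<0$. This excludes $n\ge3$.

If $n=2$, the segments must be $\zeta=\pm it$. But then

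$$\operatorname{Re}\omega=-\frac{\operatorname{Re}\tau}{k}\,t^2+O(t^3)<0,$$

which again contradicts minimality. Thus $n=1$, as claimed.

*Step 2: identification of these points.* We use Hermite's product solution (see Ref. [10]). The function $w=u^2$ satisfies

$$w'^2=4w(w^2+aw+h),\qquad w''=6w^2+4aw+2h.$$

Substitution shows that

$$R=w^2+\alpha w+\gamma,\qquad \alpha=a+\frac\lambda3,\qquad \gamma=h+\frac{\lambda\alpha}3, \tag{10}$$

solves $R'''=4(V-\lambda)R'+2V'R$. The solutions of this equation are the quadratic forms in two independent solutions of $Hy=\lambda y$. Factoring the form gives $R=y_+y_-$ with nonzero solutions $y_\pm$. Their Wronskian $W$ obeys

$$W^2=R'^2-2RR''+4(V-\lambda)R^2.$$

The right side is a polynomial in $w$ and does not depend on $x$. It therefore equals its value at $w=0$, which is $4\gamma[(a-\lambda)\gamma-h\alpha]$. That is,

$$W^2=-\frac4{81}\,\lambda\,(\lambda^2+3a\lambda+9h)\,(\lambda^2+2a\lambda+12h-3a^2). \tag{11}$$

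The zero set of this polynomial is $\mathcal B$.

If $\lambda\in\mathcal B$, then $y_+^2$ is a multiple of $R$. Thus $y_+$ is bounded and $\lambda\in\sigma(H)$.

If $\lambda\notin\mathcal B$, the solutions $y_\pm$ are independent and have periodic logarithmic derivatives $(R'\mp W)/(2R)$. So $M(\lambda)$ is diagonalizable, and

$$\lambda\notin\mathcal B,\quad \Delta(\lambda)=\pm2\quad\Longrightarrow\quad M(\lambda)=\pm I. \tag{12}$$

In that case $\Delta'=\pm\operatorname{tr}(M^{-1}M')=\pm(\det M)'=0$. Every minimizer in Step 1 therefore belongs to $\mathcal B$.

Intersecting the resulting half-planes over $|\theta|<\pi/2$ gives $\sigma(H)\subset\mathcal C$. Conversely, $\sigma(H)$ contains $\mathcal B$ and is unbounded within the half-strip, so its closed convex hull contains $\mathcal C$.

*Step 3: localized solutions.* Here $V=V_\infty+6(T^2-\kappa^2)$ with $T=\kappa\coth\kappa(x+z)$, or with $T=1/(x+z)$ and $\kappa=0$. By Weyl's theorem, $\sigma(H)$ consists of $[V_\infty,\infty)$ and eigenvalues. For $\lambda=V_\infty-k^2$ with $\operatorname{Re}k>0$, the solution decaying at $-\infty$ is

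$$e^{kx}(3T^2-3kT+k^2-\kappa^2).$$

It decays at $+\infty$ exactly when $k=\kappa$ or $k=2\kappa$. The spectrum is thus $\{0,-3a/2\}\cup[-2a,\infty)$ for the kink, $\{-3a,0\}\cup[a,\infty)$ for the pulse, and $[0,\infty)$ for the rational solution. Each agrees with Eqs. (8) and (9). ∎

### Result II: The stability criterion

*A bounded nonconstant solution is spectrally stable if and only if*

$$\operatorname{Re}\lambda\ge0\quad\text{and}\quad \eta^2\operatorname{Re}\lambda\ge\mu(\operatorname{Im}\lambda)^2\qquad\text{for }\lambda=\lambda_\pm,\nu_\pm. \tag{13}$$

*For $\mu=0$ this holds exactly when*

$$a<0,\qquad \operatorname{Re}h\ \ge\ \frac{a^2}4+\frac{3(\operatorname{Im}h)^2}{a^2}, \tag{14}$$

*or when $a=0$ and $h$ is real and nonnegative.*

**Proof.** Let $\Pi$ be the set of all $\lambda$ satisfying the two inequalities in Eq. (13). For $\eta=0$ it is $[0,\infty)$, which is the set where $\mu s^2+\lambda=0$ has no growing root. For $\eta>0$, let $s=s_1+is_2$ be the root of Eq. (7) with the largest real part. Then $\mu s_1+\eta>0$ and

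$$\eta^2\operatorname{Re}\lambda-\mu(\operatorname{Im}\lambda)^2=-s_1(\mu s_1+\eta)(\eta^2+4\mu^2s_2^2). \tag{15}$$

In both cases stability means $\sigma(H)\subset\Pi$. The set $\Pi$ is convex and $\Pi+[0,\infty)=\Pi$. By Result I, stability is equivalent to $\mathcal B\subset\Pi$.

Now let $\mu=0$. Since $\lambda_++\lambda_-=-2a$, we need $a\le0$. The case $a=0$ is immediate from Eq. (8). For $c>0$,

$$|\operatorname{Re}\sqrt\zeta|\le c\iff \operatorname{Re}\zeta\le c^2-\frac{(\operatorname{Im}\zeta)^2}{4c^2}.$$

For $a<0$ this turns $\operatorname{Re}\lambda_\pm\ge0$ into Eq. (14). It turns $\operatorname{Re}\nu_\pm\ge0$ into the weaker condition $\operatorname{Re}h\ge(\operatorname{Im}h)^2/a^2$. ∎

The formula for $w''$ also gives

$$(H-\lambda_\pm)\left(u^2+\frac{\lambda_\pm+3a}{6}\right)=0. \tag{16}$$

For $\mu=0$, a periodic solution is therefore spectrally stable on the whole line as soon as it is stable against perturbations of its own period.

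For comparison, consider a real periodic $\phi$. At a turning point, $w$ is a simple real root of $w^2+aw+h$, so $h<a^2/4$. Then $\lambda_\pm$ are real and $\lambda_+\lambda_-=12h-3a^2<0$. This recovers the familiar instability of real periodic solutions.

### Result III: Nonlinear stability

*Let $\eta>0$, and let $u$ be a periodic solution with*

$$\eta^2\operatorname{Re}\lambda>\mu(\operatorname{Im}\lambda)^2\qquad\text{for }\lambda=\lambda_\pm,\nu_\pm. \tag{17}$$

*Consider Eq. (2) for $U=\sqrt{b/2}\,\phi$ with complex data $U(0)=u+v_0$ and $U_t(0)=v_1$. (If $\mu=0$, drop the second condition and put $v_1=0$.) Let $E_0$ be the sum of the norms of $v_0$ and $v_1$ in $H^2(\mathbb R)\cap W^{2,1}(\mathbb R)$. If $E_0$ is small enough, the solution exists for all $t\ge0$ and*

$$\|U(t)-u\|_{L^\infty}\le CE_0(1+t)^{-1/2}. \tag{18}$$

We adapt the phase-modulation method of Schneider and of Johnson and Zumbrun [15]. Their theorems do not apply as stated, because our phase is complex and Eq. (2) may be hyperbolic.

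**Proof.** Rescale time so that $\eta=1$, and put $\mathcal D=\mu\partial_t^2+\partial_t+H$. Let $\ell$ be the period of $u$, and let $|\xi|\le\pi/\ell$.

*Step 1: the critical mode.* By Eq. (17), $\mathcal C\setminus\{0\}$ lies in the interior of $\Pi$ and in a sector $|\arg\lambda|\le\theta_0<\pi/2$. By Eq. (15), every nonzero $\lambda\in\sigma(H)$ gives only roots with $\operatorname{Re}s<0$.

Since $Hu'=0$, we have $\Delta(0)=2$. Since $0$ minimizes $\operatorname{Re}\lambda$ on the spectrum, Step 1 of Result I gives $\Delta'(0)\ne0$. Thus $0$ is an eigenvalue of $H_\xi$ only for $\xi=0$, where it is simple. It continues analytically as

$$\lambda(\xi)=d\,\xi^2+O(\xi^4),\qquad d=-\ell^2/\Delta'(0)\ne0.$$

The sector condition forces $\operatorname{Re}d>0$. The corresponding small root of Eq. (7) is $s(\xi)=-d\xi^2+O(\xi^4)$.

Write the eigenfunction as $e_\xi=u'+i\xi u_1+O(\xi^2)$, and let $e_\xi^*$ be the dual eigenfunction. At first order in $\xi$,

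$$Hu_1=2u''. \tag{19}$$

The function $u$ is analytic and periodic in some strip $|\operatorname{Im}x|\le2\delta$. By Eq. (19), so is $u_1$.

*Step 2: linear estimates.* For $\mu>0$, let $G(t)g$ solve $\mathcal Dy=0$ with $y(0)=0$ and $\mu y_t(0)=g$. For $\mu=0$, let $G(t)=e^{-tH}$. The Bloch transform

$$\check g(\xi,x)=\frac{\ell}{2\pi}\sum_ne^{-i\xi(x+n\ell)}g(x+n\ell),\qquad g(x)=\int_{-\pi/\ell}^{\pi/\ell}e^{i\xi x}\check g(\xi,x)\,d\xi,$$

reduces $G(t)$ to operators $G_\xi(t)$ on periodic functions. Let $\rho(\xi)$ be a smooth cutoff with small support, equal to one near $0$. Then, for some $c>0$,

$$\left\|G_\xi(t)-\frac{\rho(\xi)e^{s(\xi)t}}{1+2\mu s(\xi)}\,e_\xi\langle e_\xi^*,\cdot\rangle\right\|_{L^2\to H^1}\le C(1+t^{-1/2})e^{-ct}. \tag{20}$$

To see this, note that for $\mu=0$ the semigroup on periodic functions is analytic and compact. For $\mu>0$, its generator on $H^1\times L^2$ is a compact perturbation of the exponentially stable generator with $V=1$. In both cases the essential growth bound is negative, so decay is decided by the eigenvalues [16].

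By Step 1, the semigroup decays exponentially for each $\xi\ne0$. For small $\xi$, including $\xi=0$, it does so after the simple mode $s(\xi)$ is projected out. At a fixed positive time, the propagator and this projection are norm-continuous in $\xi$. The decay is therefore uniform on the supports of $1-\rho$ and $\rho$, respectively. The factor $t^{-1/2}$ accounts for parabolic smoothing when $\mu=0$. This proves Eq. (20).

Take a smooth $\chi(t)$ equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Define

$$\Psi(t)g=\chi(t)\int\frac{\rho(\xi)e^{i\xi x+s(\xi)t}}{1+2\mu s(\xi)}\langle e_\xi^*,\check g(\xi)\rangle\,d\xi,\qquad \widetilde G=G-(u'+u_1\partial_x)\Psi.$$

On the support of $\rho$ we have $|\langle e_\xi^*,\check g(\xi)\rangle|\le C\|g\|_{L^1}$ and $\operatorname{Re}s(\xi)\le-c\xi^2$. Parseval's identity, Eq. (20) and the expansion of $e_\xi$ give

$$\begin{aligned}\|\partial_x^j\partial_t^k\Psi(t)g\|_{L^2}&\le C_{jk}(1+t)^{-1/4-j/2-k}\|g\|_{L^1},\\ \|\widetilde G(t)g\|_{H^1}&\le C(1+t^{-1/2})(1+t)^{-5/4}\|g\|_{L^1\cap L^2}.\end{aligned} \tag{21}$$

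*Step 3: the nonlinear terms.* For a complex phase $\psi(x,t)$ with $|\psi|\le\delta$, write

$$U=u(x+\psi)+\psi_x\,u_1(x+\psi)+v, \tag{22}$$

and put $Z=(v,\psi_t,\psi_{tt},\psi_{xx},\psi_{xt},\psi_{xtt},\psi_{xxx})$. Equation (2) becomes

$$\mu v_{tt}+v_t-v_{xx}+F(x+\psi,\psi_x,Z)=0.$$

Here $F$ is a polynomial in $(\psi_x,Z)$ whose coefficients are periodic and analytic in the strip. By Eqs. (3) and (19),

$$F(\cdot,\psi_x,0)=(-u''+au+2u^3)+\psi_x(Hu_1-2u'')+O(|\psi_x|^2)=O(|\psi_x|^2)$$

throughout the strip. The part of the equation that is linear in $(\psi,v)$ is $\mathcal Dy$, where $y=u'\psi+u_1\psi_x+v$. Hence, as long as $|\psi_x|,|Z|\le1$,

$$\mathcal Dy=N,\qquad |N|\le C\left[|\psi_x|^2+(|\psi|+|\psi_x|+|Z|)\,|Z|\right]. \tag{23}$$

*Step 4: closing the estimates.* By standard semilinear theory, $U$ exists locally and continues while $\|U-u\|_{H^1}$ stays bounded. Put $v_*=(1-\chi)(v_0+tv_1)$ and choose

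$$\psi(t)=\int_0^t\Psi(t-t')\,(N-\mathcal Dv_*)(t')\,dt'. \tag{24}$$

Since $\Psi(t)=0$ for $t\le1$, Eqs. (22) and (24) define $\psi$ and $v$ successively on unit time intervals, starting from $\psi=0$. The function $y-v_*$ has zero initial data, so Duhamel's formula gives

$$v(t)=v_*(t)+\int_0^t\widetilde G(t-t')\,(N-\mathcal Dv_*)(t')\,dt'. \tag{25}$$

Define

$$\Theta(t)=\sup_{t'\le t}\left[(1+t')^{1/4}\|\psi\|_{L^2}+(1+t')^{3/4}\|\psi_x\|_{L^2}+(1+t')^{5/4}\|Z\|_{H^1}\right].$$

While $\Theta$ is small, Eq. (23), the Cauchy–Schwarz inequality and $H^1\subset L^\infty$ give

$$\|(N-\mathcal Dv_*)(t)\|_{L^1\cap L^2}\le C(E_0+\Theta^2)(1+t)^{-3/2}.$$

For $0\le n\le5/4$, the convolution of $(1+t^{-1/2})(1+t)^{-n}$ with $(1+t)^{-3/2}$ is at most $C(1+t)^{-n}$. Equations (21), (24) and (25) therefore yield

$$\Theta\le C(E_0+\Theta^2).$$

Since $\Theta$ is continuous and $\Theta(0)\le CE_0$, we obtain $\Theta\le2CE_0$ for small $E_0$. The solution is thus global. Equation (18) follows from Eq. (22) and $\|\psi\|_{L^\infty}^2\le2\|\psi\|_{L^2}\|\psi_x\|_{L^2}$. ∎

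### Result IV: Infinitely many stable families

Let $a<0$ and $\eta>0$, with $b$ of either sign. Consider

$$\phi=\frac{\beta}{\sqrt{2b}}\left[\sqrt m\,\mathrm{sn}(\beta(x+z),m)+i\,\mathrm{dn}(\beta(x+z),m)\right],\qquad \beta=\sqrt{\frac{2|a|}{2m-1}}, \tag{26}$$

where $z$ is chosen so that no pole is real. Its first integral is $h=a^2/[4(2m-1)^2]$.

*(i) Real modulus, $1/2<m<1$. For $\mu=0$ the solution is nonlinearly stable in the sense of Result III, and every period $\ell>0$ occurs. For $\mu>0$ it is spectrally stable if and only if*

$$h\le\min\left\{\frac{a^2}4+\frac{\eta^2|a|}{6\mu},\ \frac{a^2}3+\frac{\eta^2|a|}{12\mu}\right\}, \tag{27}$$

*and it is nonlinearly stable when the inequality is strict.*

*(ii) Complex modulus. Let $p,q$ be coprime integers with $0<|q|<p$. For each small $r>0$ there is an angle $\theta(r)$, tending to $\pi q/p$ as $r\to0$, such that Eq. (26) with $m=1-re^{i\theta(r)}$ has the real period*

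$$\ell=\frac{4(pK+iqK')}{\beta}. \tag{28}$$

*For any fixed $\mu\ge0$ and small enough $r$, this solution is nonlinearly stable if $|q|<p/2$ and unstable if $|q|>p/2$.*

**Proof.** (i) Here $h>a^2/4$, so $\operatorname{Re}\nu_\pm=3|a|/2$ and $(\operatorname{Im}\nu_\pm)^2=9(h-a^2/4)$. If $h\le a^2/3$, both $\lambda_\pm$ are positive. Otherwise $\operatorname{Re}\lambda_\pm=|a|$ and $(\operatorname{Im}\lambda_\pm)^2=12(h-a^2/3)$. Results II and III give the stability claims. The period $4K\sqrt{(2m-1)/(2|a|)}$ runs from $0$ to $\infty$ as $m$ runs from $1/2$ to $1$.

(ii) Put $m=1-re^{i\theta}$. Uniformly for $\theta$ in compact subsets of $(-\pi,\pi)$,

$$K=\ln\frac4{\sqrt r}-\frac{i\theta}2+O(r|\ln r|),\qquad K'=\frac\pi2+O(r).$$

Hence

$$\operatorname{Im}\left[(pK+iqK')\sqrt{2m-1}\right]=\frac{\pi q-p\theta}{2}+O(r|\ln r|).$$

The intermediate value theorem gives a zero $\theta(r)\to\pi q/p$, at which $\ell$ is real. The poles then lie on a discrete set of horizontal lines, which $z$ can avoid.

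Now $h=a^2/4+a^2re^{i\theta}+O(r^2)$, so

$$\lambda_-=6|a|re^{i\theta}+O(r^2),\qquad \lambda_+\to2|a|,\qquad \nu_\pm\to\tfrac32|a|.$$

For small $r$, Eq. (17) holds if $\cos(\pi q/p)>0$, and Eq. (13) fails if $\cos(\pi q/p)<0$. ∎

The existence of the branches in (ii) is known [3–7]; the new statement is their stability. They have non-real $h$, so they are neither $\mathcal{PT}$-invariant nor translates of any solution in Ref. [2]. The threshold agrees with the dilute-gas picture, in which a complex separation can reverse the sign of the kink–antikink interaction [6].

### Result V: The undamped equation

*Let $\eta=0$. On the whole line, the only spectrally stable bounded nonconstant solutions are the kinks and the rational solutions. A periodic solution of minimal period $\ell$ is spectrally stable against $\ell$-periodic perturbations if and only if $h$ is real and*

$$a<0,\qquad \frac{a^2}4<h\le\frac{a^2}3. \tag{29}$$

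*Equivalently, it is given by Eq. (26) with*

$$\frac{2+\sqrt3}4\le m<1. \tag{30}$$

**Proof.** By Eq. (11), $\lambda_\pm$ are both real and nonnegative exactly when $a\le0$ and $a^2/4\le h\le a^2/3$. Reality of $\nu_\pm$ then forces $h=a^2/4$. With Result II this proves the first assertion.

By Eq. (16), $\lambda_\pm$ are $\ell$-periodic eigenvalues. The solutions with $a\le0$ and $h=a^2/4$ are not periodic. Hence Eq. (29) is necessary.

Conversely, assume Eq. (29). We must show that every $\ell$-periodic eigenvalue other than $0,\lambda_\pm$ is nonnegative. We pass to a horizontal line through a pole of $u$. The link between the periodic Lamé problem and this singular problem appears in Ref. [17].

Move the origin to the pole. Then $g=1/u$ solves $g''=ag+2hg^3$ with $g(0)=0$ and $g'(0)=\pm1$. So $u$ is odd, and it is real on the new real axis. Since $u'^2=u^4+au^2+h>0$, it runs monotonically from one infinity to the other in a finite distance. At the next pole, $g$ and $g'$ return to their initial values, so this distance is a period. It equals $\ell$, because every period maps poles to poles.

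About each pole, $V$ is even with leading term $6/x^2$. The Frobenius method gives an even solution beginning with $x^{-2}$ and an odd solution beginning with $x^3$, without logarithms. All solutions of $Hy=\lambda y$ are therefore meromorphic in $\mathbb C$. Periodicity on one horizontal line then implies periodicity on all of them.

First let $\lambda=\nu_\pm$. By Eq. (10), $y=u\sqrt{u^2+\alpha}$ is a solution, where $\alpha$ is non-real. On $(0,\ell)$ the square root can be taken with positive real part. Then $y\sim u|u|$ at both ends, so the double poles of $y$ at $0$ and $\ell$ have opposite leading coefficients. Since $y^2$ is periodic, $y(x+\ell)=-y(x)$. Thus $\Delta(\nu_\pm)=-2$, and $\nu_\pm$ are not $\ell$-periodic eigenvalues.

Now let $\lambda\notin\mathcal B$ be an $\ell$-periodic eigenvalue. By Eq. (12), all solutions are periodic. In particular, the solution $y\sim x^3$ vanishes to third order at both $0$ and $\ell$. On $(0,\ell)$ the function $u'$ is real, has no zero and satisfies $Hu'=0$. Integration by parts, with vanishing boundary terms, gives

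$$\lambda\int_0^\ell|y|^2dx=\int_0^\ell u'^2\left|\left(\frac y{u'}\right)'\right|^2dx\ge0.$$

Hence $\lambda\ge0$. Finally, Eq. (5) converts Eq. (29) into Eq. (30). ∎

The restriction to one period cannot be relaxed to two, since the non-real numbers $\nu_\pm$ are $2\ell$-periodic eigenvalues. Damping as in Eq. (27) removes this instability.

## III. Conclusion

The spectral stability of a bounded nonconstant static solution depends only on $a$, the first integral $h$ and the coefficients $\mu,\eta$. In the $(a,b)$ plane the sign of $b$ plays no role. For $a>0$ every such solution is unstable. For $a<0$ and any positive damping, infinitely many periodic families are nonlinearly stable.

The table applies these results to the periodic solutions of Ref. [2], with $0<m<1$. The values of $h$ for the complex solutions follow by evaluating Eq. (3) at $x=0$. In Solution XIII, the printed condition $bB^2=(D^2-1)\beta^2$ must be read as $2bB^2=(D^2-1)\beta^2$.

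| Solutions | $h$ | Spectrally stable for $\mu=0$, whole line | Spectrally stable for $\eta=0$, one period |
|---|---|---|---|
| I–VIII | real, $<a^2/4$ | never | never |
| IX, XII | $m^2\beta^4/16<a^2/4$ | never | never |
| XI, XIV | $a^2/4$, with $a>0$ | never | never |
| X, XIII, XV, XVI | $\beta^4/16$ | iff $m\ge1/2$ | iff $m\ge(2+\sqrt3)/4$ |
| Periodic solutions with non-real $h$ | non-real | iff Eq. (14) holds | never |

For equal $a$, $b$ and $\beta$, Solutions X, XIII, XV and XVI are complex translates of the single function in Eq. (4), wherever they are defined. Thus the sixteen solutions contain one stable periodic family, and Result IV supplies infinitely many others.

For $\eta=0$, and on the boundary of the region (17), we have proved only spectral stability. The nonlinear behavior in those cases remains to be studied.
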